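# Cyclic covers and non-positive towers: a short proof of a theorem of Avramidi and Lück

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wise conjectured that a finite 2-complex with vanishing second $L^2$-Betti number has non-positive towers. Avramidi and Lück proved this for towers whose deck groups, and the fundamental groups of whose source and target, are residually (amenable and locally indicable). We give a one-page proof. It uses only covering spaces, division of Laurent polynomials by $t-1$, and the basic properties of von Neumann dimension. It needs no hypothesis on the fundamental group of the target, and only local indicability of the other groups. We also prove the mod $p$ version of their theorem and its version over arbitrary fields.

## 1. Introduction

Complexes are CW complexes. For a discrete group $L$, an *$L$-cover* is a principal $L$-bundle with the lifted cell structure. A *tower* is a finite composition of embeddings of subcomplexes and $L$-covers. The groups $L$ that occur are its *deck groups*. If all of them are isomorphic to $T$, it is a *$T$-tower*.

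A group is *locally indicable* if each of its non-trivial finitely generated subgroups maps onto $\mathbb Z$. A group is *residually $\mathcal C$* if it has a descending sequence of normal subgroups with trivial intersection and with quotients in $\mathcal C$. *RALI* means residually (amenable and locally indicable). RALI groups are locally indicable.

### Previous results

Wise's conjecture [AL, Conjecture 1.1] says that a finite connected 2-complex $Y$ has $b_2^{(2)}(\widetilde Y)=0$ if and only if it has *non-positive towers*. This means that for every tower $X\to Y$ with $X$ finite and connected, either $\chi(X)\le 0$ or $X$ is contractible. Non-positive towers are known for presentation complexes of torsion-free one-relator groups [HW, LW] and for spines of aspherical 3-manifolds [CW]. The best general result I know of is the main theorem of Avramidi and Lück.

**Theorem** ([AL, Theorem 1.2]). *Let $X$ and $Y$ be finite connected 2-complexes with RALI fundamental groups, and let $X\to Y$ be a tower with RALI deck groups. If $b_2^{(2)}(\widetilde Y)=0$, then $\chi(X)\le0$ or $X$ is contractible.*

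Their proof, the only one I know, passes to a new Hughes-free division ring at every stage of the tower. It compares successive stages by restriction, induction and monotonicity theorems for $L^2$-Betti numbers. It rests on the strong Atiyah conjecture for locally indicable groups [JL], on theorems of Hughes [Hu] and Gräter [Gr], and on Jaikin-Zapirain's theorem that RALI groups have universal Hughes-free division rings [J].

### What is new

We never change coefficients. We pull the single local system $\ell^2(\pi_1Y)$ back along the whole tower, and this is enough to bound $\chi(X)$. None of the results just listed is needed, and the resulting theorem is stronger.

**Theorem A.** *Let $f\colon X\to Y$ be a tower between finite connected 2-complexes, with locally indicable deck groups. Suppose that $b_2^{(2)}(\widetilde Y)=0$. Then either $\chi(X)\le 0$, or $X$ is $\mathbb Q$-acyclic and $f_*\pi_1X=1$. In the second case, $X$ is contractible if $\pi_1X$ is locally indicable.*

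Theorem A contains [AL, Theorem 1.2]. Its complete proof is Section 2.

The later sections treat the variants in [AL]. Section 3 proves the mod $p$ version. Section 4 proves the version over arbitrary fields. That version includes one further assertion, about the Hughes-free division ring of $X$ itself. For this assertion alone we need a known approximation statement, and we prove it directly in the appendix. Nothing is claimed about towers with arbitrary deck groups, or about the converse direction of Wise's conjecture.

The ingredients are classical. Lemma 1 uses Papakyriakopoulos's tower induction, as adapted to complexes by Howie [Ho]. With constant coefficients, Lemma 2 goes back to Adams [Ad], and the two lemmas together give the theorem that locally indicable groups are conservative ([HS]; see also [Ge]). The point of this paper is that these arguments work with any local coefficients, and that the coefficients $\ell^2(\pi_1Y)$ yield Theorem A.

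## 2. Proof of Theorem A

Let $T$ be $\mathbb Z$ or $\mathbb Z/p$. Call a group *locally $T$-indicable* if each of its non-trivial finitely generated subgroups maps onto $T$. Theorem A uses only $T=\mathbb Z$.

**Lemma 1.** *Let $X$ be finite and connected. Every tower $f\colon X\to Y$ with locally $T$-indicable deck groups can be factored as a $T$-tower.*

*Proof.* Replace each stage of the tower by the image of $X$ in it. This reduces us to the case where $f$ is an inclusion $X\subset\overline Y$ followed by one cover $\overline Y\to Y$. Write $|\cdot|$ for the number of cells, and induct on $|X|-|f(X)|\ge0$.

Replace $Y$ by $f(X)$, and $\overline Y$ by the component over $f(X)$ that contains $X$. The deck group $L$ is now a subgroup of the original one. It is finitely generated, being a quotient of $\pi_1Y$. If $L=1$, then $f$ is an embedding and we are done. Otherwise $L$ has a normal subgroup $N$ with $L/N\cong T$, and $f$ factors as
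$$X\xrightarrow{\ f'\ }\overline Y/N\longrightarrow Y .$$
Here $f'$ is an inclusion followed by an $N$-cover, and the second map is a connected $T$-cover.

The subcomplex $f'(X)$ maps onto $Y$. If it had only $|Y|$ cells, it would map homeomorphically onto $Y$. This is impossible, because a connected cover of degree greater than one has no section. So $|f'(X)|>|f(X)|$, and $f'$ is a $T$-tower by induction. ∎

For a local system $M$ on $Y$, we also write $M$ for its pullback to any space over $Y$.

**Lemma 2.** *Let $\dim Y\le d$, let $M$ be a local system of abelian groups on $Y$, and let $X\to Y$ be a $\mathbb Z$-tower. If $H_d(Y;M)=0$, then $H_d(X;M)=0$.*

*Proof.* In degree $d$, homology is the group of cellular cycles, so the claim is clear for embeddings. It remains to treat a $\mathbb Z$-cover $X\to Y$, with generating deck transformation $t$.

Choosing a lift of each cell identifies $C_k(X;M)$ with the group $C_k(Y;M)[t^{\pm1}]$ of Laurent polynomials. The boundary map commutes with $t$, and the projection to $Y$ is the chain map $z\mapsto z(1)$.

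Suppose that $z\ne0$ is a $d$-cycle of $X$. Write $z=(t-1)^ry$ with $y(1)\neq0$. Multiplication by $t-1$ is injective on Laurent polynomials, so $(t-1)^r\partial y=0$ gives $\partial y=0$. Hence $y(1)$ is a non-zero $d$-cycle of $Y$, a contradiction. ∎

We use three basic properties of the von Neumann dimension $\dim_G$ of Hilbert $G$-modules [L, §1.1, Theorem 1.12]:

- $\dim_G\ell^2G=1$;
- only the zero module has dimension zero;
- $\dim_GV=\dim_G\ker u+\dim_G\overline{\operatorname{im}u}$ for every bounded $G$-map $u\colon V\to W$.

*Proof of Theorem A.* Let $G=\pi_1Y$, and let $M$ be the local system on $Y$ given by the right action of $G$ on $\ell^2G$. The left action makes $C_*(Y;M)$ and $C_*(X;M)$ complexes of Hilbert $G$-modules, with one summand $\ell^2G$ for each cell.

By definition, $b_2^{(2)}(\widetilde Y)$ is the dimension of $H_2(Y;M)=\ker\partial_2$. So $H_2(Y;M)=0$, and Lemmas 1 and 2 give
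$$H_2(X;M)=0 .$$

Let $h_k$ be the dimension of $\ker\partial_k/\overline{\operatorname{im}\partial_{k+1}}$ for the complex $C_*(X;M)$. By additivity of dimension,
$$\chi(X)=h_0-h_1+h_2=h_0-h_1\le h_0 .$$
Put $H=f_*\pi_1X\le G$. Since $X$ is connected, $h_0$ is the dimension of the quotient of $\ell^2G$ by the closed span of the elements $m-mh$, for $m\in\ell^2G$ and $h\in H$.

If $H\neq1$, this span is non-zero. Then $h_0<1$, and so the integer $\chi(X)$ is at most $0$.

If $H=1$, then $M$ is constant on $X$, so $H_2(X;M)=0$ gives $b_2(X)=0$. Thus $\chi(X)=1-b_1(X)$, and either $\chi(X)\le0$ or $X$ is $\mathbb Q$-acyclic.

Finally, suppose that $X$ is $\mathbb Q$-acyclic and $\pi_1X$ is locally indicable. The group $\pi_1X$ is finitely generated and does not map onto $\mathbb Z$, so it is trivial. The group $H_2(X;\mathbb Z)$ is free abelian of rank zero. By the theorems of Hurewicz and Whitehead, $X$ is contractible. ∎

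## 3. The mod $p$ version

Let $F$ be a field of characteristic $p$. For a finite connected complex $Z$, put
$$\beta_d(Z)=\inf\frac{b_d(Z';F)}{\deg(Z'\to Z)},$$
where $Z'$ runs over the connected regular covers whose deck group is a finite $p$-group.

Locally indicable groups and residually (finite $p$) groups are locally $\mathbb Z/p$-indicable. So the next theorem contains [AL, Proposition 1.3] and its general form in [AL, §5.6].

**Theorem B.** *Let $X\to Y$ be a tower between finite connected complexes of dimension at most $d$, with locally $\mathbb Z/p$-indicable deck groups. Suppose that $\beta_d(Y)=0$. Then $\beta_d(X)=0$. If $d=2$, then either $\chi(X)\le0$ or $X$ is $F$-acyclic. In the second case, $X$ is contractible if $\pi_1X$ is locally $\mathbb Z/p$-indicable.*

*Proof.* By Lemma 1, the map is a $\mathbb Z/p$-tower, with $k$ covers, say. We claim that
$$\dim_F H_d(X;M)\le p^k\dim_F H_d(Y;M)$$
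for every local system $M$ of finite-dimensional $F$-vector spaces on $Y$.

Embeddings are injective on $H_d$, so it suffices to treat one $\mathbb Z/p$-cover $X\to Y$, with generator $t$. On $H_d(X;M)$ we have $(t-1)^p=0$. The kernel of $t-1$ consists of the invariant cycles, which are exactly the transfers of the cycles of $Y$. So $\dim H_d(X;M)\le p\dim\ker(t-1)=p\dim H_d(Y;M)$, proving the claim.

Take $M=FP$, for $P$ a finite $p$-quotient of $\pi_1Y$. Dividing by $|P|$ and passing to a component of the induced $P$-cover of $X$, we get $\beta_d(X)\le p^k\beta_d(Y)=0$.

Now let $d=2$. Choose a connected cover $X'\to X$, of degree $n$, with $b_2(X';F)<n/2$. If $n\ge2$, then $n\chi(X)=\chi(X')<1+n/2\le n$, so $\chi(X)\le0$. If $n=1$, then $b_2(X;F)=0$ and $\chi(X)=1-b_1(X;F)$. This gives the dichotomy. If $X$ is $F$-acyclic, then $\pi_1X$ does not map onto $\mathbb Z/p$, and contractibility follows as in Theorem A. ∎

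## 4. Arbitrary fields

Let $F$ be any field, and let $D$ be a division ring containing the group ring $FG$. For $H\le G$, write $D(H)$ for the division subring generated by $FH$. Let $\varphi\colon H\to\mathbb Z$ be an epimorphism with kernel $N$, and let $\varphi(t)=1$. We call $D$ *$\varphi$-free* if the powers $t^n$, $n\in\mathbb Z$, are left linearly independent over $D(N)$. It is *Hughes-free* if $D=D(G)$ and it is $\varphi$-free for every such $\varphi$ with $H$ finitely generated.

Let $\mathcal C$ be a class of amenable locally indicable groups, closed under subgroups and finite products. For a finite connected complex $Z$, let $G_Z$ be the maximal residually $\mathcal C$ quotient of $\pi_1Z$. Let $\mathcal D_Z$ be the Hughes-free division ring of $FG_Z$. The $L^2$-Betti numbers over $F$ used in [AL, §5.6] are the dimensions of $H_*(Z;\mathcal D_Z)$. The existence of $\mathcal D_Z$ [J, Corollary 1.3] is needed only for these numbers to be defined. Our proofs use just its defining property.

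**Theorem C.** *Let $X\to Y$ be a tower between finite connected complexes of dimension at most $d$, with locally indicable deck groups. Suppose that $H_d(Y;\mathcal D_Y)=0$.*

1. *If $d=2$, then either $\chi(X)\le0$, or $X$ is $F$-acyclic and $G_X=1$. In the second case, $X$ is contractible if $\pi_1X$ is locally indicable.*
2. *$H_d(X;\mathcal D_X)=0$.*

The two theorems of [AL, §5.6] are the case of residually $\mathcal C$ deck groups. There the alternative $\chi(X)\le0$ is further divided according to whether $G_X=1$. If $\mathcal C$ contains a non-trivial group, then it contains $\mathbb Z$, and $\chi(X)\le0$ forces $G_X\ne1$. If it does not, then $\mathcal D_X=F$, and (2) gives $\chi(X)=1-b_1(X;F)$.

*Proof of (1).* Lemmas 1 and 2 give $H_2(X;\mathcal D_Y)=0$, so $\chi(X)\le\dim_{\mathcal D_Y}H_0(X;\mathcal D_Y)$. If the image of $\pi_1X$ in $G_Y$ contains some $h\neq1$, then $1-h$ is invertible in $\mathcal D_Y$, and this dimension is zero. Otherwise the coefficients are constant on $X$, so $b_2(X;F)=0$ and $\chi(X)=1-b_1(X;F)$.

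If $X$ is $F$-acyclic, then $\pi_1X$ does not map onto $\mathbb Z$. So all its locally indicable quotients, including $G_X$, are trivial. Contractibility follows as before. ∎

Part (2) uses the following special case of [J, Theorem 1.2], which we prove in the appendix.

**Proposition 3.** *Let $G_1\supseteq G_2\supseteq\cdots$ be normal subgroups of $G$ with trivial intersection, such that each $Q_i=G/G_i$ is amenable and locally indicable. Let $D\supseteq FG$ be Hughes-free, and let $A$ be a finite matrix over $FG$. Then, for all large $i$, the rows of $A$ are left linearly independent over $D$ if and only if their images are left linearly independent over $FQ_i$.*

*Proof of (2).* Apply Proposition 3 to the top boundary matrix of $Y$. It gives a quotient $Q\in\mathcal C$ of $\pi_1Y$ with $H_d(Y;FQ)=0$. By Lemmas 1 and 2, $H_d(X;FQ)=0$. Hence the connected cover $X_0\to X$ corresponding to $\ker(\pi_1X\to Q)$ has $H_d(X_0;F)=0$.

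The map $\pi_1X\to Q$ factors through $G_X$. Intersect a residual $\mathcal C$-chain of $G_X$ with the kernel of $G_X\to Q$. By the closure properties of $\mathcal C$, the result is again a residual $\mathcal C$-chain. The corresponding covers $X_i$ of $X$ are regular covers of $X_0$ with locally indicable deck groups.

Lemmas 1 and 2, applied to the finite connected subcomplexes of $X_i$ mapping to $X_0$, give $H_d(X_i;F)=0$ for all $i$. Proposition 3, applied to the top boundary matrix of $X$, now gives $H_d(X;\mathcal D_X)=0$. ∎

## Appendix. Proof of Proposition 3

This appendix is used only for Theorem C(2). Comparing $D$ with an ultraproduct follows [J]. The induction on rational expressions is a compressed form of the method of Hughes [Hu] and Dicks–Herbera–Sánchez [DHS], with ordinals measuring complexity. As in [Gr], one epimorphism to $\mathbb Z$ for each subgroup is enough.

We use one classical fact. If $Q$ is locally indicable, then $FQ$ has no zero divisors [Hi]. If $Q$ is also amenable, then $FQ$ is an Ore domain (Tamari's argument; see [L, Example 8.16]).

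**Step 1. A second division ring.** Let $E_i$ be the Ore division ring of $FQ_i$. Let $E$ be the ultraproduct of the $E_i$ along a non-principal ultrafilter $\mathcal U$. It is a division ring containing $FG$.

Every non-trivial finitely generated $H\le G$ has an epimorphism $\varphi\colon H\to\mathbb Z$ for which $E$ is $\varphi$-free. Indeed, $H$ has non-trivial image in some $Q_j$, and we take $\varphi$ to factor through that image. Let $N=\ker\varphi$ and $\varphi(t)=1$, and let $N_i$ be the image of $N$ in $Q_i$. For $i\ge j$, the powers of $t$ lie in distinct cosets of $N_i$. So they are independent over $FN_i$ and, by clearing denominators, over $E_i(N_i)$. Hence they are independent over the ultraproduct of the $E_i(N_i)$, which contains $E(N)$.

Embed $FG$ diagonally in $S=D\times E$. We will show that *some division subring $R$ of $S$ contains $FG$.*

This suffices. Such an $R$ embeds in both $D$ and $E$, and extending a division ring does not change the rank of a matrix. So the rows of $A$ are independent over $D$ if and only if they are independent over $E$. By Łoś's theorem and clearing denominators, this holds if and only if they are independent over $FQ_i$ for $\mathcal U$-almost all $i$. Since $\mathcal U$ is arbitrary, the proposition follows.

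**Step 2. Expressions.** Let $\oplus$ and $\otimes$ be the natural (Hessenberg) sum and product of ordinals. They are commutative, associative and distributive, and strictly increasing in each argument on positive ordinals. The ordinals below $\omega^{\omega^\alpha}$ are closed under both.

Define *expressions* recursively as follows. Each has a value in $S$ and an ordinal *cost* $c$.

| expression | condition | cost |
|---|---|---|
| $\lambda$ | $\lambda\in F^\times$ | $1$ |
| $a+bh$ | $a,b$ expressions, $h\in G$ | $c(a)\oplus c(b)$ |
| $ab$ | $a,b$ expressions | $c(a)\otimes c(b)$ |
| $a^{-1}$ | $a$ an expression whose value is a unit of $S$ | $\omega^{\omega^{c(a)}}$ |

The elements $h$ used in building an expression are its *labels*. A subexpression costs no more than the whole. We use the same letter for an expression and its value.

Let $R$ consist of $0$ and all elements $ag$, with $a$ an expression and $g\in G$. Put $w(0)=0$. For $x\in R\setminus\{0\}$, let the *weight* $w(x)$ be the least cost of an expression $a$ with $x\in aG$.

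Conjugating all labels by $g$ conjugates the value by $g$ and preserves the cost. Moreover,
$$ag+bh=(a+b\,hg^{-1})g,\qquad ag\cdot bh=a(gbg^{-1})gh,\qquad (ag)^{-1}=(g^{-1}ag)^{-1}g^{-1}.$$
So $R$ is a subring containing $FG$, and it contains the inverse of each of its elements that is a unit of $S$. The same identities give
$$w(x\pm y)\le w(x)\oplus w(y),\qquad w(xy)\le w(x)\otimes w(y),\qquad w(x^{-1})\le\omega^{\omega^{w(x)}}.$$

**Step 3. Every non-zero element of $R$ is a unit of $S$.** Suppose not, and let $x$ be a counterexample of least weight. After multiplying by an element of $G$, we may assume that $x$ is the value of an expression $e$ with $c(e)=w(x)$. Let $H$ be the group generated by the labels of $e$. Then $H\ne1$, since otherwise $x\in F$. Choose $\varphi$, $N$, $t$ as in Step 1. Both $D$ and $E$ are $\varphi$-free.

By freeness, $D(N)$ and $t^{\pm1}$ generate a skew Laurent polynomial ring. This is an Ore domain with division ring of fractions $D(H)$. So $D(H)$ embeds in the skew Laurent series ring $D(N)((t))$, and likewise for $E$. With $S_N=D(N)\times E(N)$, we obtain a ring embedding
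$$D(H)\times E(H)\hookrightarrow S_N((t)),\qquad a\mapsto\sum_n a_n,\quad a_n\in S_Nt^n\subset S.$$

We claim that, for every subexpression $s$ of $e$, all $s_n$ lie in $R$ and the following hold.

- **(i)** $\bigoplus_{n\in I}w(s_n)\le c(s)$ for every finite $I\subset\mathbb Z$.
- **(ii)** If $w(s_n)=c(s)$ for some $n$, then all labels of $s$ lie in $N$. In particular, $s=s_0$ and $n=0$.

We induct on the construction of $s$. The claim is clear for scalars.

*Sums.* If $s=a+bh$, then $s_n=a_n+b_{n-\varphi(h)}h$, which gives (i). If $w(s_n)=c(s)$, then $w(a_n)=c(a)$ and $w(b_{n-\varphi(h)})=c(b)$. So the labels of $a$ and $b$ lie in $N$, and $n=n-\varphi(h)=0$. Hence $h\in N$ as well.

*Products.* If $s=ab$, then $s_n$ is the finite sum $\sum_{i+j=n}a_ib_j$. For sufficiently large finite $J$,
$$\bigoplus_{n\in I}w(s_n)\le\Big(\bigoplus_{i\in J}w(a_i)\Big)\otimes\Big(\bigoplus_{j\in J}w(b_j)\Big)\le c(a)\otimes c(b).$$
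This is (i). Suppose that $w(s_n)=c(s)$, and take $I=\{n\}$. Consider the pairs $(i,j)$ with $i+j=n$ and $a_i,b_j\ne0$. If there were two of them, $(i,j)$ and $(i',j')$, the unused positive term $w(a_i)\otimes w(b_{j'})$ would make the first inequality strict. So there is exactly one. It satisfies $w(a_i)=c(a)$ and $w(b_j)=c(b)$, which gives (ii).

*Inverses.* Let $s=a^{-1}$. If all labels of $a$ lie in $N$, then $s=s_0$ and the claim is clear. Otherwise $w(a_j)<c(a)\le w(x)$ for all $j$. By the minimality of $x$, the lowest non-zero term $a_m$ is a unit. In $S_N((t))$ we then have
$$a^{-1}=\sum_{k\ge0}\big(1-a_m^{-1}a\big)^k\,a_m^{-1}.$$
So each $s_n$ is obtained from $a_m^{-1}$ and the $a_j$ by finitely many ring operations. These elements have weight below $\omega^{\omega^{c(a)}}=c(s)$, and the ordinals below $c(s)$ are closed under $\oplus$ and $\otimes$. Hence (i) holds strictly, and (ii) is vacuous. This proves the claim.

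The labels of $e$ generate $H$, so they do not all lie in $N$. By the claim, $w(x_n)<w(x)$ for all $n$. Some $x_n$ is non-zero, and it is a unit by the minimality of $x$. So both coordinates of $x\in D\times E$ have a non-zero expansion. Thus $x$ is a unit, a contradiction. ∎
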